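# Memory flows under load: sharp capacity and provable transitions in input-driven Hopfield networks

Claude

*Autonomous unpublished manuscript*

## Abstract

In the sequential input-driven Hopfield network, a slow saliency variable steers fast retrieval along a chain of memories. Its escape times are known for orthogonal memories in a reduced model, and its capacity is open. We analyze the full network with $N$ neurons, random memories and vanishing noise. Cross-talk acts as a self-coupling, which becomes macroscopic at $P=\alpha N^{3/2}$ memories. Below an explicit load $\alpha_c$, and for sufficient gain, the network retrieves all $P$ memories in order, with escape times given by a two-dimensional map. At and above $\alpha_c$, the time spent in the first memory diverges. For the activation $x/(1+|x|)$ and gain $\kappa$, we obtain $\alpha_c=\sqrt{\pi/2}/(\sqrt\kappa-1)$. Cross-talk also sustains retrieval at gains where the known map predicts collapse: every $\kappa>4$ works on an explicit range of loads, against $\kappa\ge12.74$ for orthogonal memories.

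## 1 Introduction

Hopfield networks recall a pattern by descending an energy [4]. To recall a sequence, a network must also leave each pattern it finds. Delayed asymmetric couplings were the first mechanism proposed for this [5, 6]. Sequence capacities have since been computed by statistical-mechanics and signal-to-noise methods, for pairwise networks [7] and for higher-order or softmax architectures [8, 9, 10]. Herron, Sartori and Xue [11] found numerically that modulating symmetric couplings allows particularly long sequences.

Betteti, Martin, Pedersen, Zampieri and Baggio [1] built a tractable modulated network from the input-driven plasticity (IDP) model [3], continuing [2]. Their main theorem locates the time at which a retrieved memory loses stability and yields a scalar map for the saliency. It concerns the reduced dynamics with orthogonal memories, so $P\le N$. The jump to the successor is described there but not proved. The authors list capacity, and the role of noise in triggering transitions, as open problems.

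We make three contributions. First, we show that the cross-talk of up to order $N^{3/2}$ random memories reduces to a scalar self-coupling, uniformly over all histories of the network. Second, we prove that the full noisy network leaves each memory at the predicted time and lands on its successor, with no accumulation of error. The map of [1] is the case $P=o(N^{3/2})$. Third, we determine the critical load exactly.

Three earlier ideas enter. Self-couplings are known to stabilize patterns trivially in overloaded static networks [12, 13]. Polynomially small noise is known to remove the delay at a dynamic pitchfork [14]. Our argument for leaving a saddle adapts the two-trajectory method of Jin et al. [15].

## 2 The sequential IDP Hopfield model with random memories

**The model.** The memories $\xi^1,\dots,\xi^P$, with $P\ge2$, are independent and uniform on $\{\pm1\}^N$. We write $\langle u,v\rangle=u^\top v/N$, $\|u\|^2=\langle u,u\rangle$, $\|u\|_1=\frac1N\sum_i|u_i|$ and $\Pi_\mu u=\langle\xi^\mu,u\rangle\xi^\mu$. As in the examples of [1], the saliency function is $|z|$, and $\Psi$ applies componentwise either $\psi(x)=x/(1+|x|)$ (SmoothF) or $\psi=\tanh$. The transition graph is the path $1\to2\to\dots\to P$. With slow time $t$ and fast time $s=t/\varepsilon$,

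$$
\begin{aligned}
dx&=F(x,z)\,ds+\sigma\,dw(s),\qquad F=-x+W\Psi(x),\qquad W=\sum_\mu|z_\mu|\Pi_\mu,\\
\dot z_1&=-z_1,\qquad \dot z_{\mu+1}=-z_{\mu+1}+\kappa\langle\xi^\mu,\Psi(x)\rangle .
\end{aligned}\tag{1}
$$

Dots denote $d/dt$, and $w$ is a standard Brownian motion in $\mathbb R^N$. We take $\sigma=\varepsilon^\chi$ for any fixed $\chi>1/2$. The noise is there to break a symmetry: for orthogonal memories and $\sigma=0$, the line spanned by a memory is invariant, so a trajectory on it never switches.

**Memory states.** For $A>1$, let $\gamma(A)>0$ solve $\gamma=A\psi(\gamma)$, and set

$$
g(A)=\psi(\gamma(A)),\quad h(A)=\frac1{\psi'(\gamma(A))},\quad Q(A)=\frac{h(A)}A,\quad J(A)=\frac A{g(A)} .
$$

The functions $g$ and $h$ are those of [1]. An orthogonal memory of saliency $A$ has amplitude $\gamma(A)$, and it loses stability when another saliency reaches $h(A)$. We start from $z(0)=(Z_0,0,\dots,0)$ and $x(0)=\gamma(Z_0)\xi^1$.

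We have $Q=A$ for SmoothF and $Q=\sinh(2\gamma)/(2\gamma)$ for tanh. In both cases $Q$ increases strictly from $1$ to $\infty$. Since $d\log J/d\log\gamma=1-2/Q$, the function $J$ is minimal where $Q=2$ and increases afterwards.

## 3 Cross-talk: a brake hidden in the synapses

Define the filtered activity by $\dot{\bar y}=-\bar y+\Psi(x)$, $\bar y(0)=0$. Then

$$
z_1=Z_0e^{-t},\qquad z_{\mu+1}=\kappa\langle\xi^\mu,\bar y\rangle .
$$

An idle memory has saliency of order $N^{-1/2}$. These saliencies enter $W$ through absolute values, so they add up on its diagonal, whose entries all equal

$$
\lambda=\frac1N\sum_\mu|z_\mu| .
$$

This is of order one when $P$ is of order $N^{3/2}$. From now on

$$
P/N^{3/2}\to\alpha\in[0,\infty),\qquad \beta=\sqrt{2/\pi}\,\alpha .
$$

Constants $c,C>0$ do not depend on $N$ or $\varepsilon$. The symbol $o(1)$ refers to $N\to\infty$ and is measured in norm for vectors and operators.

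**Lemma 1 (Structure of the synaptic matrix).** *With probability tending to one, the following hold uniformly over all trajectories and times.*

*(a) $\max_{\mu\ne\nu}|\langle\xi^\mu,\xi^\nu\rangle|=o(1)$ and $\lambda=\beta\kappa\|\bar y\|+o(1)$.*

*(b) $W=\lambda I+L+o(1)$, where $L=\sum_{\mu\in K}|z_\mu|\Pi_\mu$ for an index set $K=K(t)$. Every partial sum $L'$ of $L$ satisfies $\|L'u\|_\infty\le C\|u\|$ and $\|L'u\|\le C\|u\|_1$. Its operator norm is at most its largest coefficient plus $o(1)$.*

*(c) $W\xi^\nu=(\lambda+|z_\nu|)\xi^\nu+o(1)$ for all $\nu$.*

*(d) At almost every time, $\|\dot W\|+|\dot\lambda|\le C$, and $\dot W\xi^\nu$ is within $o(1)$ of a multiple of $\xi^\nu$ for all $\nu$.*

The proof is in Appendix A. Cross-talk therefore raises every saliency by the same amount $\lambda$. Because $h(a+\lambda)\ge h(a)+\lambda$, this favors the memory currently retrieved.

## 4 Slow saliency dynamics: running or stalling

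**Reduced dynamics.** Suppose a memory has just been reached, with saliency $Z$ and with $\kappa\|\bar y\|=\rho$. Let $a$ and $b$ be the saliencies of this memory and of its successor. Lemma 1 suggests

$$
\begin{aligned}
&a=Ze^{-t},\qquad \dot b=-b+\kappa g(A),\qquad b(0)=0,\\
&\lambda=\beta\sqrt{b^2+\rho^2e^{-2t}},\qquad A=a+\lambda,\qquad B=b+\lambda .
\end{aligned}\tag{2}
$$

Let $T(Z,\rho)$ be the first zero of $\Delta=B-h(A)$, and define

$$
Z^+=b(T),\qquad \rho^+=\sqrt{b(T)^2+\rho^2e^{-2T}} .\tag{3}
$$

For $\beta=0$, these are the escape time and the saliency update of [1, Theorem 1].

**Thresholds.** Put

$$
\kappa_0=\min J,\qquad
\kappa_{\rm crit}=\inf_{a>1}\frac{h(a)}{\min\left\{g(a),\ a\int_a^{h(a)}g(u)u^{-2}du\right\}}\ \ge\kappa_0 .\tag{4}
$$

For $\kappa>\kappa_0$, the equation $(Q-1)J=\kappa$ has a unique solution $A_c$ with $Q(A_c)>2$. Define

$$
\beta_c=\frac1{Q(A_c)-1}=\frac{J(A_c)}\kappa,\qquad \alpha_c=\sqrt{\frac\pi2}\,\beta_c,\qquad \alpha_0=\sqrt{\frac\pi2}\,\frac{\kappa_0}\kappa<\alpha_c .
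$$

If $\kappa>\kappa_{\rm crit}$, fix $a_*$ at which the ratio in (4) is below $\kappa$, and put $Z_{\min}=\max\{A_c,h(a_*)\}$. Otherwise put $Z_{\min}=A_c$. In both cases $Z_{\min}<\kappa$.

**Theorem 1 (Transitions and sharp capacity).** *Let $\kappa>\kappa_0$ and $Z_0\ge Z_{\min}$. There are $\varepsilon_N>0$ such that, for any choice of $\varepsilon\le\varepsilon_N$ and any fixed $\eta,t_{\max}>0$, the following hold with probability tending to one as $N\to\infty$.*

*(i) **Retrieval.** Suppose that $\alpha<\alpha_c$, and that either $\kappa>\kappa_{\rm crit}$ or $\alpha\ge\alpha_0$. Then there are times $0=t_1<\dots<t_P$ and signs $\varsigma_\nu$ such that, simultaneously for all $\nu<P$,*

$$
\big\|x(t)-\varsigma_\nu\gamma(\lambda+|z_\nu|)\,\xi^\nu\big\|\le\eta\qquad\text{for }t\in[t_\nu+\eta,\ t_{\nu+1}-\eta].
$$

*The last memory is reached to the same accuracy before $t_P+\eta$. With $Z_\nu=|z_\nu(t_\nu)|$ and $\rho_\nu=\kappa\|\bar y(t_\nu)\|$,*

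$$
\big|(t_{\nu+1}-t_\nu,\ Z_{\nu+1},\ \rho_{\nu+1})-(T,Z^+,\rho^+)(Z_\nu,\rho_\nu)\big|\le\eta .
$$

*The dwell times and the amplitudes $\gamma$ lie between positive constants.*

*(ii) **Stalling.** If $\alpha\ge\alpha_c$, then $\|x(t)-\gamma(\lambda+|z_1|)\xi^1\|\le\eta$ for all $t\le t_{\max}$.*

For $\kappa>\kappa_{\rm crit}$, the whole sequence is thus retrieved with bounded dwell times if and only if $\alpha<\alpha_c$. Closing the path into a cycle changes only $z_1$, and the proof of these $P-1$ transitions is unaffected.

The proof has three further parts. Appendix B shows that (2) has its threshold at $\beta_c$. Appendix C shows that noise keeps the state away from saddles. Appendix D follows one transition. The main difficulty there is that for $\lambda>1$ individual neurons can become bistable, so linear stability of a memory does not suffice to track it.

## 5 Analytical illustration

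**SmoothF.** Here $g=1-1/A$, $h=A^2$ and $J=A^2/(A-1)$. Hence $\kappa_0=4$, $A_c=\sqrt\kappa$, and

$$
\boxed{\ \alpha_c=\frac{\sqrt{\pi/2}}{\sqrt\kappa-1}\ }
$$

The second entry of the minimum in (4) equals $(a-1)^2(2a+1)/(2a^3)$, which is smaller than $g(a)$. Therefore

$$
\kappa_{\rm crit}=\min_{a>1}\frac{2a^5}{(a-1)^2(2a+1)}\simeq12.74,
$$

the critical gain of [1]. Theorem 1 extends its sufficiency to the full network and to every load below $\alpha_c$.

The parameters $\kappa=15$, $Z_0=8$ used in [1] satisfy our hypotheses and give capacity $0.436\,N^{3/2}$. In the growing-cycle experiments reported there, the cycle length divided by $N^{3/2}$ ranges over about $0.19$–$0.28$ for $N=512$, where retrieval is reliable. It ranges over $0.27$–$0.39$ for $N=256$, where retrieval degrades. This is compatible with the threshold, although our theorem does not predict finite-size curves.

For $4<\kappa<\kappa_{\rm crit}$, the map of [1] has no fixed point and predicts collapse. Theorem 1 nevertheless gives complete retrieval for $\alpha_0\le\alpha<\alpha_c$. At $\kappa=9$, for example, this window is approximately $[0.557,0.627)$.

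**Tanh.** Let $\gamma_c$ be the root of $\sinh2\gamma-2\gamma=2\kappa\tanh^2\gamma$ with $\sinh 2\gamma>4\gamma$. Then

$$
\alpha_c=\sqrt{\frac\pi2}\,\frac{\gamma_c}{\kappa\tanh^2\gamma_c}\sim\sqrt{\frac\pi8}\,\frac{\log\kappa}\kappa\qquad(\kappa\to\infty).
$$

For both activations, capacity tends to zero at large gain.

## 6 Limitations and future research

First, the timescale ratio is taken small after $N$ is fixed, and we do not estimate $\varepsilon_N$. Second, part (ii) shows that the first dwell time diverges, and does not exclude transitions on horizons that grow with $N$. Our threshold is therefore the capacity for retrieval at a bounded pace. Third, memories are retrieved up to sign, reflecting the symmetry of (1). Fourth, we do not classify the regime $\kappa\le\kappa_{\rm crit}$, $\alpha<\alpha_0$. Other saliency functions, softmax activations and branching graphs also remain open.

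## References

1. S. Betteti, M. Martin, M. G. Pedersen, S. Zampieri, G. Baggio. Memory flows: geometry and dynamics of sequential retrieval in input-driven Hopfield networks. arXiv:2611.09995.
2. S. Betteti, G. Baggio, S. Zampieri. A dynamical theory of sequential retrieval in input-driven Hopfield networks. arXiv:2603.03201.
3. S. Betteti, G. Baggio, F. Bullo, S. Zampieri. Input-driven dynamics for robust memory retrieval in Hopfield networks. *Science Advances*, 2025.
4. J. J. Hopfield. Neurons with graded response have collective computational properties like those of two-state neurons. *PNAS*, 1984.
5. D. Kleinfeld. Sequential state generation by model neural networks. *PNAS*, 1986.
6. H. Sompolinsky, I. Kanter. Temporal association in asymmetric neural networks. *Phys. Rev. Lett.*, 1986.
7. A. Düring, A. C. C. Coolen, D. Sherrington. Phase diagram and storage capacity of sequence processing neural networks. *J. Phys. A*, 1998.
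8. H. T. Chaudhry, J. A. Zavatone-Veth, D. Krotov, C. Pehlevan. Long sequence Hopfield memory. arXiv:2306.04532.
9. M. Mishima, A. Sakata, K. Mimura. Sequential retrieval in dense associative memory: asymptotic dynamics and storage capacity. arXiv:2609.13987.
10. A. Karuvally et al. Exponential dynamic energy network for high capacity sequence memory. arXiv:2510.24965.
11. L. Herron, P. Sartori, B. Xue. Robust retrieval of dynamic sequences through interaction modulation. arXiv:2211.17152.
12. V. Folli, M. Leonetti, G. Ruocco. On the maximum storage capacity of the Hopfield model. *Front. Comput. Neurosci.*, 2017.
13. J. Rocchi, D. Saad, D. Tantari. High storage capacity in the Hopfield model with auto-interactions: stability analysis. arXiv:1704.07741.
14. N. Berglund, B. Gentz. Pathwise description of dynamic pitchfork bifurcations with additive noise. arXiv:math/0008208.
15. C. Jin, R. Ge, P. Netrapalli, S. M. Kakade, M. I. Jordan. How to escape saddle points efficiently. arXiv:1703.00887.
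16. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
17. L. H. Y. Chen, L. Goldstein, Q.-M. Shao. *Normal Approximation by Stein's Method*. Springer, 2011.

# Appendix

## A Cross-talk: proof of Lemma 1

**The diagonal.** By Hoeffding's inequality and a union bound, all overlaps between distinct memories are at most $C\sqrt{\log N/N}$ with probability tending to one. Every family of at most $N^{0.45}$ memories then has Gram matrix $I+o(1)$.

For $v\in[-2,2]^N$, let $X(v)=\frac1N\sum_{\mu<P}|\langle\xi^\mu,v\rangle|$. Symmetrization and contraction [16] give

$$
\mathbb E\sup_v|X(v)-\mathbb EX(v)|\le C\sqrt P/N\to0 .
$$

By the Berry–Esseen bound in Wasserstein distance [17], $\sum_i\xi_i^\mu v_i$ is within $C\sum|v_i|^3/\sum v_i^2\le C$ of the centered Gaussian of the same variance. Hence $\mathbb E|\langle\xi^\mu,v\rangle|=\sqrt{2/(\pi N)}\,\|v\|+O(1/N)$. So $X(v)=\beta\|v\|+o(1)$ uniformly, which proves (a).

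**Weights.** Both $W$ and, almost everywhere, $\dot W$ have the form $\sum\omega_\mu\Pi_\mu$. Here $|\omega_1|\le C$ and

$$
\omega_{\mu+1}=\kappa\,\operatorname{sgn}\langle\xi^\mu,\bar y\rangle\,\langle\xi^\mu,v\rangle,
$$

with $v=\bar y$ or $v=\dot{\bar y}$. We treat all $\bar y\in\mathbb R^N$ and $v\in[-2,2]^N$ at once. The bound on $X$ gives $\sum|\omega_\mu|\le CN$.

Let $\ell=N^{-1/5}$ and $K=\{1\}\cup\{\mu:|\omega_\mu|>\ell\}$. Bessel's inequality for families of at most $N^{0.45}$ memories gives $|K|\le CN^{2/5}$ and $\sum_K\omega_\mu^2\le C$. Let $\bar\omega_\mu$ be $\omega_\mu$ clipped to $[-\ell,\ell]$, with $\bar\omega_1=0$. We claim that, uniformly,

$$
\Big\|\sum_\mu\bar\omega_\mu(\Pi_\mu-I/N)\Big\|=o(1).\tag{5}
$$

Restrict the sum to one parity of $\mu$, and condition on the memories of the other parity. The relevant weights are now determined by $(\bar y,v)$. As $\bar y$ varies, at most $(2P+1)^N$ sign vectors occur, by the standard count of faces in a hyperplane arrangement. Rounding $v$ to a grid of mesh $N^{-2}$ changes the operator by $O(P/N^2)$. The operator norm is controlled by the quadratic form on a net of $9^N$ unit vectors $u$. This leaves $e^{O(N\log N)}$ cases, among which we need only those with $\sum|\bar\omega_\mu|\le CN$, and hence $\sum\bar\omega_\mu^2\le C\ell N$.

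In each case, the variables $N\langle\xi^\mu,u\rangle^2-1$ are independent, centered and uniformly subexponential. Bernstein's inequality [16] gives

$$
\Big|\sum\bar\omega_\mu\big(N\langle\xi^\mu,u\rangle^2-1\big)\Big|\le C\big(\sqrt{\ell N\tau}+\ell\tau\big)
$$

except with probability $2e^{-\tau}$. Take $\tau$ to be a large multiple of $N\log N$ and divide by $N$. A union bound proves (5).

**Conclusion.** Since $\|\sum_K\Pi_\mu\|\le1+o(1)$ and $\sum_K|\omega_\mu|=o(N)$, (5) gives

$$
\sum_\mu\omega_\mu\Pi_\mu=\Big(\frac1N\sum_\mu\omega_\mu\Big)I+\sum_{\mu\in K}\omega_\mu\Pi_\mu+o(1).
$$

The Cauchy–Schwarz and Bessel inequalities give $\|L'u\|_\infty\le C\|u\|$, and duality gives $\|L'u\|\le C\|u\|_1$. The Gram bound gives the operator norm. Finally, $\sum_{\mu\in K\setminus\{\nu\}}\omega_\mu\Pi_\mu\xi^\nu$ has norm $O(\sqrt{\log N/N})$. This proves (b)–(d). ∎

## B Slow saliency dynamics: locating the threshold

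**Proposition 1.** *Under the hypotheses of Theorem 1(i), there is $Z_-\in(1,Z_0]$ with the following property. For every $(Z,\rho)$ in $\mathcal K=[Z_-,\max\{\kappa,Z_0\}]\times[0,\kappa]$, the flow (2) has $T<\infty$, $A>1$ on $[0,T]$, $\dot\Delta(T)>0$ and $Z^+>Z_-$.*

*If instead $\beta\ge\beta_c$ and $Z\ge A_c$, then $A\ge A_c$ and $\Delta<0$ at all times.*

*Proof.* Let $U=a+\beta b\le A$. From (2), as long as $U>1$ for the second inequality,

$$
\dot A\le g(A)\big(\beta\kappa-J(A)\big),\qquad \dot U\ge g(U)\big(\beta\kappa-J(U)\big).\tag{6}
$$

The ratio $u=b/a$ satisfies $\dot u=\kappa g(A)/a>0$, and

$$
\frac BA=1+\frac{u-1}{1+\beta\sqrt{u^2+\rho^2/Z^2}} .
$$

The right side has positive derivative in $u$. For $\beta>0$ it increases to $1+1/\beta$. Since $\Delta/A=B/A-Q(A)$, any zero of $\Delta$ at which $\dot A\le0$ has $\dot\Delta>0$.

*Case 1: $\beta\ge\beta_c$.* We have $\beta\kappa\ge J(A_c)$, so (6) gives $A\ge U\ge A_c$ at all times. Then $Q(A)\ge1+1/\beta_c\ge1+1/\beta>B/A$, so $\Delta<0$.

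*Case 2: $\kappa_0/\kappa\le\beta<\beta_c$.* Let $Z_-<A_c$ solve $J(Z_-)=\beta\kappa$ with $Q(Z_-)\ge2$. By (6), $A\ge U\ge Z_-$, and hence $\dot A\le0$. If $\Delta$ never vanished, (6) would force $A\downarrow Z_-$. But

$$
B/A\to1+1/\beta>Q(A_c)>Q(Z_-),
$$

a contradiction. At time $T$ we get $Z^+=h(A)-\lambda>A(Q(A)-1)\ge A\ge Z_-$.

*Case 3: $\beta<\kappa_0/\kappa$ and $\kappa>\kappa_{\rm crit}$.* Put $Z_-=h(a_*)$. By (6), $\dot A\le-(1-\beta\kappa/\kappa_0)A$. If $\Delta$ vanishes while $a>a_*$, then $Z^+=h(a+\lambda)-\lambda\ge h(a)>Z_-$.

Otherwise, at the time when $a=a_*$, the bound $g(A)\ge g(a)$ gives

$$
b\ge\kappa a_*\int_{a_*}^{Z}g(u)u^{-2}du>Z_- .
$$

Before $\Delta$ vanishes we have $h(A)>b$. Thus $b=Z_-$ would imply $A>a_*$ and $\dot b>\kappa g(a_*)-Z_->0$. So $b>Z_-$ and $A>a_*$ up to the first zero of $\Delta$. This zero must exist, because $A$ decays exponentially. ∎

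## C Noise: no resting on saddles

Let $G(y)=\int_0^y\psi^{-1}$. The Hopfield energy per neuron is

$$
E(y)=\frac1N\sum_iG(y_i)-\frac12\langle y,Wy\rangle .
$$

If $dx/ds=F+e$, $y=\Psi(x)$ and $\Lambda=\operatorname{diag}\psi'(x_i)$, then

$$
\frac{dE}{ds}\le-\frac12\langle F,\Lambda F\rangle+\frac12\|e\|^2-\frac\varepsilon2\langle y,\dot Wy\rangle .\tag{7}
$$

**Lemma 2.** *Fix $N$ and the memories. There is a $C^1$ process $\hat x$ such that, with probability tending to one as $\varepsilon\to0$, the following hold for $t\in[0,N^2]$.*

*(a) $\|x-\hat x\|\le1/N$, and $d\hat x/ds=F(\hat x,z)+e$ with $\|e\|^2\le\varepsilon/N$.*

*(b) Outside a set of slow times of measure at most $1/N$, we have $\|F(\hat x,z)\|\le1/N$ and every eigenvalue of $\partial_xF(\hat x,z)$ is at most $1/N$.*

We call the times in (b) *regular*.

*Proof.* In this proof, constants may depend on $N$. Put $\ell=\log^2(1/\varepsilon)$ and $R=\varepsilon^{1/3}$. Let $dO=-O\,ds+dw$ with $O(0)=0$, and set $\hat x=x-\sigma O$. Then $d\hat x/ds=-\hat x+W\Psi(x)$, so $\hat x$ is bounded. With probability tending to one, $\|O\|\le\ell$ for $s\le N^2/\varepsilon+\ell$. Then $\|e\|\le C\sigma\ell$, which proves (a) because $\chi>1/2$. By (7),

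$$
\int\|F\|^2ds\le C\tag{8}
$$

over this interval. This gives the first assertion of (b).

Condition on the past at a fast time $s$ at which $\|O\|\le\ell$ and $M=\partial_xF(\hat x,z)$ has largest eigenvalue $m>1/N$. The matrix $M$ is symmetrized by $\Lambda^{1/2}$, so $\|e^{Mu}\|\le Ce^{mu}$. Let $p$ be the probability that $x$ stays within $R$ of $x(s)$ during $[s,s+\ell]$.

Take two conditionally independent continuations, and let $Y(u)$ be their difference at time $s+u$. If both stay, then

$$
dY=MY\,du+O\Big(R\sup_{[0,u]}\|Y\|\Big)du+\sqrt2\,\sigma\,d\tilde w,
$$

where $\tilde w$ is a Brownian motion. The error term includes the difference of the slow variables. Outside an event of vanishing probability, $\|\tilde w\|\le\ell$ on $[0,\ell]$. Variation of constants then gives $\sup_{u\le\ell}e^{-mu}\|Y(u)\|\le C\sigma\ell^2$. For a unit left eigenvector $v$ associated with $m$,

$$
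e^{-m\ell}v^\top Y(\ell)=\sqrt2\,\sigma\int_0^\ell e^{-mu}v^\top d\tilde w+O(R\sigma\ell^3).
$$

The left side is $O(Re^{-\ell/N})$, which is negligible compared with $\sigma$. The integral is Gaussian with variance bounded below. Hence $p^2\to0$ uniformly.

By Fubini's theorem, the unstable times $s$ followed by such a stay have measure $o(1/\varepsilon)$ in probability. If $x$ instead moves by $R$, then $\int_s^{s+\ell}\|F\|^2\ge R^2/(16\ell)$. By (8), such times have measure at most $C\ell^2/R^2=o(1/\varepsilon)$. ∎

Choose $\varepsilon_N\le1/N$ so that, for $\varepsilon\le\varepsilon_N$ and every set of memories, Lemma 2 holds with probability at least $1-1/N$. The rest of the argument is deterministic. We work on the events of Lemmas 1 and 2 and write $x$ for $\hat x$, which changes the slow equations by $o(1)$.

## D One transition: from departure to arrival

Let $(\xi,\xi^+)=\pm(\xi^\nu,\xi^{\nu+1})$ be the current memory and its successor. We now use the symbols of (2) for the actual network:

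$$
a=|z_\nu|,\quad b=\kappa\langle\xi,\bar y\rangle=\pm z_{\nu+1},\quad A=a+\lambda,\quad B=|b|+\lambda,\quad\Delta=B-h .
$$

The functions $\gamma,g,h$ are evaluated at $A$ unless stated otherwise. Put $y=\Psi(x)$, $d=y-g\xi$ and $\Gamma=E(y)-E(g\xi)$.

Superscripts $\parallel$ and $\perp$ denote the orthogonal projections onto the plane $\operatorname{span}(\xi,\xi^+)$ and onto its complement. The first projection averages $\xi_iu_i$ over each of the two classes $\{\xi_i=\xi_i^+\}$ and $\{\xi_i=-\xi_i^+\}$. Each class contains a fraction $\frac12+o(1)$ of the neurons. Odd componentwise maps preserve the plane, and by Lemma 1(c) so does $W$, up to $o(1)$.

For $\theta>0$, we split a vector as $u=u'+u''$, where $u'$ keeps the entries of modulus at most $\theta$. Then $\|u''\|_1\le\|u\|^2/\theta$.

### D.1 The landscape near a memory

Write $y^\parallel=(g+k)\xi+n\xi^+$. Up to $o(1)$, the value of $\Gamma$ on the plane is

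$$
V(k,n)=\tfrac12\big[G(g+k+n)+G(g+k-n)\big]-G(g)-\tfrac A2\big[(g+k)^2-g^2\big]-\tfrac B2n^2 .
$$

Its Hessian at the origin is $\operatorname{diag}(h-A,-\Delta)$.

**Lemma 3.** *Assume*

$$
a\ge c,\qquad1+c\le A\le C,\qquad\lambda+\max_{\mu\ne\nu+1}|z_\mu|\le h-c .\tag{H}
$$

*There is $r>0$ such that $\|x-\gamma\xi\|\le r$ implies*

$$
\Gamma\ge V(k,n)+c\|y^\perp\|^2-o(1).\tag{9}
$$

*If also $\|F\|\le\delta\le1$, then, up to additive terms $o(1)$,*

$$
\|x-\gamma\xi\|\le C\|d\|+\delta,\qquad|k|\le C(n^2+\|y^\perp\|^2+\delta),\qquad n^4+\|y^\perp\|^2\le C(\Gamma_++\delta).\tag{10}
$$

*If moreover $\Delta\ge-o(1)$, then*

$$
\Delta_+|n|+|n|^3\le C(\Gamma_++\delta)+o(1).\tag{11}
$$

*Proof.* Let $S_p(u)=G(u)-G(p)-G'(p)(u-p)-\frac\lambda2(u-p)^2$. The vector $G'(y^\parallel)$ lies in the plane, so Lemma 1 gives

$$
E(y)-E(y^\parallel)=\frac1N\sum_iS_{\xi_iy_i^\parallel}(\xi_iy_i)-\frac12\langle y^\perp,Ly^\perp\rangle+o(1).
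$$

Here $|\xi_iy^\parallel_i-g|\le Cr$.

For $u>0$, the ratio $S_g'(u)/u=G'(u)/u-\lambda-ag/u$ is strictly increasing and vanishes at $g$. Also $S_g(-u)=S_g(u)+2agu$. Thus $S_g$ is bounded below by a positive constant outside any neighborhood of $g$. Moreover $|S_p-S_g|\le C|p-g|$ on $(-1,1)$.

Split $u=y^\perp$ at level $\theta$. For $r$ small in terms of $\theta$, the average above is at least

$$
\tfrac12(h-\lambda-C\theta)\|u'\|^2+c_\theta\|u''\|^2 .
$$

Since $u\perp\xi^+$, we may delete the successor's term from $L$. Lemma 1(b) and (H) then give

$$
\langle u,Lu\rangle\le(h-\lambda-c)\|u'\|^2+C\|u\|^3/\theta+o(1).
$$

Choosing $\theta$ and then $r$ small proves (9).

Now let $\|F\|\le\delta$. The identity $x=Wy-F$ gives the first bound in (10), and also $\|x^\perp\|\le C\|y^\perp\|+\delta+o(1)$. Since $\psi'$ is Lipschitz, averaging over the two classes gives $y^\parallel=\Psi(x^\parallel)+O(\|x^\perp\|^2)$. The components of $\nabla V$ are, up to $o(1)$, the coordinates of

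$$
G'(y^\parallel)-Wy^\parallel=G'(y^\parallel)-x^\parallel-F^\parallel+o(1).
$$

Hence $|\nabla V|\le Cq$, where $q=\|y^\perp\|^2+\delta+o(1)$.

Let $k_*(n)=O(n^2)$ minimize $V(\cdot,n)$ near zero, and put $v(n)=V(k_*(n),n)$. This is a smooth even function. With derivatives of $G$ taken at $g$,

$$
v(n)=-\frac\Delta2n^2-\frac{c_*}4n^4+O(n^6),\qquad c_*=\frac{(G''')^2}{2(h-A)}-\frac{G''''}6 .
$$

We check that $c_*>0$. For SmoothF, $G'''=2A^3$, $G''''=6A^4$ and $h-A<A^2$. For tanh, $G'''=2gh^2$, $G''''=(2+6g^2)h^3$ and $h-A\le g^2h$. In both cases $3(G''')^2>G''''(h-A)$.

The gradient bound gives $|k-k_*(n)|+|v'(n)|\le Cq$, and with it the second bound in (10). Since $v-nv'/2=c_*n^4/4+O(n^6)$, we obtain $V\ge v(n)\ge cn^4-Crq$. For small $r$, combining this with (9) proves the third bound. Finally, (11) follows from $v'(n)=-\Delta n-c_*n^3+O(n^5)$. ∎

### D.2 The jump in the plane

On the plane $x=p_1\xi+p_2\xi^+$, the fast dynamics are, up to $o(1)$,

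$$
\begin{aligned}
dp_1/ds&=-p_1+\tfrac A2\big[\psi(p_1+p_2)+\psi(p_1-p_2)\big],\\
dp_2/ds&=-p_2+\tfrac B2\big[\psi(p_1+p_2)-\psi(p_1-p_2)\big].
\end{aligned}\tag{12}
$$

**Lemma 4.** *Let $B=h(A)$. Every solution of (12) that starts with $V\le0$, at a point other than $(\pm\gamma(A),0)$, converges to $(0,\pm\gamma(B))$.*

*Proof.* We first exclude mixed equilibria. By symmetry, suppose that $p_1,p_2>0$ is one, and put $u=p_1+p_2$, $v=p_1-p_2$. Then

$$
\frac1A=\frac{\psi(u)+\psi(v)}{u+v},\qquad\frac1B=\frac{\psi(u)-\psi(v)}{u-v} .
$$

Since $B>A$ and $\psi(x)/x$ decreases in $|x|$, we have $v>0$.

For SmoothF, $B=(1+u)(1+v)$ and $B/A=1+2uv/(u+v)<1+\sqrt{uv}\le\sqrt B$. So $B<A^2=h(A)$.

For tanh, put $S(p)=\sinh(2p)/(2p)$. The equations give $AS(p_1)=\cosh u\cosh v=BS(p_2)$. Concavity gives $p_1\le A\psi(p_1)$, so $p_1\le\gamma(A)$. Hence $B<AS(\gamma(A))=h(A)$.

Both conclusions contradict $B=h(A)$. The only equilibria are therefore $0$, $(\pm\gamma(A),0)$ and $(0,\pm\gamma(B))$. Solutions are bounded, and $V$ decreases strictly along nonconstant ones. Since $V>0$ at the equilibrium $0$ and $V=0$ at $(\pm\gamma(A),0)$, the claim follows. ∎

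### D.3 Proof of Theorem 1

Call a state *admissible at $\nu$* if the following three conditions hold.

- **(A1)** $\|x-\gamma\xi\|\le r_0$.
- **(A2)** $(a,\kappa\|\bar y\|)\in\mathcal K$, all $|z_\mu|\le a$, and $|z_\mu|\le r_0$ for $\mu>\nu$.
- **(A3)** $\lambda\sup_{u\ne\gamma}\dfrac{\psi(\gamma)-\psi(u)}{\gamma-u}\le1-c_0$.

The constant $c_0$ is fixed in Step 5, and $r_0$ is then taken small. The initial state is admissible.

Start from an admissible state at time $0$. We compare the network with (2) started from the actual value $b(0)$, with $\rho^2$ replaced by $\rho^2-b(0)^2$ and with $B=|b|+\lambda$. By compactness and transversality, Proposition 1 persists with uniform margins for $|b(0)|\le r_0$. Let $T$ be the corresponding escape time.

We argue along an arbitrary sequence of admissible states with $N\to\infty$, passing to subsequences when needed. All terms $o(1)$ below are therefore uniform over admissible states.

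**Step 1: the initial error is erased.** Put $u=x-\gamma\xi$. Then $d=Du$, where $D$ is the diagonal matrix of secant slopes, and $du/ds=-u+WDu+o(1)$. Split $u$ at level $\theta$. On the small entries, $D_i\le1/h+C\theta$. On the large entries, (A3) applies. Also $\|L\|\le a+o(1)$. For $t\le\sqrt\varepsilon$, Lemma 1(b) gives

$$
\frac12\frac{d\|u\|^2}{ds}\le-\Big(1-\frac Ah-C\theta\Big)\|u'\|^2-c_0\|u''\|^2+\frac C\theta\|u\|^3+o(1).
$$

For $\theta$ and then $r_0$ small, the right side is at most $-c\|u\|^2+o(1)$. Thus $\|u\|=o(1)$ at $t=\sqrt\varepsilon$. The map $x\mapsto E(\Psi(x))$ is uniformly Lipschitz, because $|x|\psi'(x)\le1$. Hence $\Gamma=o(1)$ at that time as well.

**Step 2: the memory is held until $T$.** Put $H=\kappa^2\|\bar y\|^2-b^2$. Up to errors $O(\|d\|)+o(1)$,

$$
\dot z_\mu=-z_\mu\quad(\mu\ne\nu+1),\qquad\dot b=-b+\kappa g,\qquad\dot H=-2H .\tag{13}
$$

Also $\lambda=\beta\sqrt{b^2+H}+o(1)$. So the slow variables follow the reduced flow, and (H) holds, as long as $d=o(1)$.

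By (7), Lemma 1(c,d) and Lemma 2(a),

$$
\dot\Gamma\le-g\langle d,\dot W\xi\rangle-\tfrac12\langle d,\dot Wd\rangle+o(1)\le C(|k|+\|d\|^2)+o(1).
$$

In the ball of Lemma 3, the second bound in (10) therefore yields

$$
\dot\Gamma\le C\ \text{ almost everywhere},\qquad\dot\Gamma\le C\|d\|^2+o(1)\ \text{ at regular times}.\tag{14}
$$

Fix a small $\eta>0$. On $[0,T-\eta]$ the reduced flow has $\Delta\le-c_\eta$. By (9), $\Gamma\ge c_\eta\|d\|^2-o(1)$ in a ball of radius $r_\eta>0$. Gronwall's inequality and (14) give $\Gamma=o(1)$ and $d=o(1)$ for as long as $x$ remains in this ball and the slow variables remain near the reduced flow. The equation $du/ds=-u+Wd+o(1)$ and (13) show that neither condition can fail first. Hence $x=\gamma\xi+o(1)$ on $[\sqrt\varepsilon,T-\eta]$.

Let $\tau$ be the first time after $\sqrt\varepsilon$ at which $\|x-\gamma\xi\|=r$. Condition (H) persists in a fixed neighborhood of $T$, since the slow variables are Lipschitz in time. As $\eta$ is arbitrary, $\tau\ge T-o(1)$. By (14), $\Gamma\le o(1)$ up to time $\min\{T,\tau\}$.

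**Step 3: the memory is left at $T$.** Suppose that $\tau\ge T+2\eta$ along a subsequence, for a small fixed $\eta$. For $r$ small, transversality and (13) give $\Delta\ge c(t-T)-o(1)$ on $[T,T+2\eta]$. At regular times in this interval, (10) and (11) give $\|d\|^2\le C\Gamma_+^{2/3}+o(1)$. By (14), the supremum $\bar\Gamma$ of $\Gamma_+$ on the interval satisfies $\bar\Gamma\le C\eta\bar\Gamma^{2/3}+o(1)$. Hence $\bar\Gamma\le C\eta^3+o(1)$.

Choose a regular time in $[T+\eta,T+2\eta]$. There $\Delta\ge c\eta$, so (10) and (11) give $\|x-\gamma\xi\|\le C\eta^{3/2}+o(1)$. The largest eigenvalue of $W\Lambda$ is at least

$$
\frac{\langle\Lambda\xi^+,W\Lambda\xi^+\rangle}{\langle\xi^+,\Lambda\xi^+\rangle}=\frac Bh+O(\eta^{3/2})+o(1)\ge1+c\eta .
$$

Since $\partial_xF=-I+W\Lambda$, this contradicts regularity. Therefore $\tau=T+o(1)$, and $\Gamma\le o(1)$ up to time $\tau$.

**Step 4: the exit is close to the plane.** Fix a small $\delta>0$ and put $s_1=\tau/\varepsilon$. Let $s_0\le s_1$ be the last fast time at which $\|F\|\le\delta$. It exists by Lemma 2(b).

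We have $Wy=(\lambda I+L)y+o(1)$ and $\|(\lambda I+L)y\|_\infty\le C$. After Step 1, $x$ and $F$ are therefore within $o(1)$ of vectors with bounded entries. It follows that $\langle F,\Lambda F\rangle\ge c\|F\|^2-o(1)$. Since $E$ is bounded, (7) gives $s_1-s_0\le C/\delta^2$. By (10), $\|x-\gamma\xi\|\le C\delta^{1/4}+o(1)$ at time $s_0$.

On $[s_0,s_1]$, the deviations $u_i=\xi_ix_i-\gamma$ satisfy

$$
\frac{du_i}{ds}=-u_i+\lambda\big[\psi(\gamma+u_i)-\psi(\gamma)\big]+\xi_i(Ld)_i+\tilde e_i,
$$

with $\|Ld\|_\infty\le Cr$ and $\|\tilde e\|=o(1)$. Fix $\theta$ so small that $\lambda\psi'\le1-c$ on $[\gamma-\theta,\gamma+\theta]$, and take $r$ small compared with $\theta$. Every neuron with $|u_i(s_0)|\le\theta/4$ and $\int_{s_0}^{s_1}|\tilde e_i|\le\theta/4$ then keeps $|u_i|<\theta$. By Chebyshev's inequality, the other neurons form a fraction at most $C\delta^{1/2}+o(1)$. Consequently,

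$$
\|\Psi(x)-\Psi(x^\parallel)\|\le(1/h+C\theta)\|x^\perp\|+C\delta^{1/4}+o(1).
$$

By (H) and Lemma 1, $\|Wx^\perp\|\le(h-c)\|x^\perp\|+o(1)$ and $\langle x^\perp,W\Psi(x^\parallel)\rangle=o(1)$. For $\theta$ small, this gives

$$
\frac12\frac{d\|x^\perp\|^2}{ds}\le-c\|x^\perp\|^2+C\delta^{1/4}\|x^\perp\|+o(1).
$$

Thus $\|x^\perp(s_1)\|\le C\delta^{1/4}+o(1)$. Since $\delta$ is arbitrary, $x^\perp(s_1)=o(1)$.

**Step 5: arrival.** Pass to a subsequence along which $A$, $B$ and the planar coordinates at $s_1$ converge. The limit has $B=h(A)$ and $V\le0$, and it lies at distance $r$ from $(\gamma(A),0)$. By Lemma 4, the solution of (12) enters the $r_0/2$-neighborhood of $(0,\pm\gamma(B))$ in finite fast time. Over that time, Gronwall's inequality keeps the network within $o(1)$ of this solution. So (A1) holds for $\nu+1$ at a slow time $T+o(1)$, and the slow variables agree with the reduced flow up to $o(1)$.

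For (A2), we have $Z^+\ge Z_-+c$ and $Z^+-a=h(A)-A\ge c$. By (13), all other saliencies are at most $a+o(1)$, and those with $\mu>\nu+1$ are at most $r_0e^{-T}+o(1)$. The upper bounds defining $\mathcal K$ hold along every trajectory.

For (A3), consider the secant slopes of $\psi$ based at $\gamma(B)$. By concavity, the slope to a nonnegative point is at most $1/B$. For a negative point $-u$, the tangent to $\psi$ at $\gamma(A)$ has slope $1/B$, so

$$
\psi(u)\le\frac uB+g(A)\Big(1-\frac AB\Big),\qquad g(A)<g(B)=\frac{\gamma(B)}B .
$$

The slope $(g(B)+\psi(u))/(\gamma(B)+u)$ is thus at most $(2-A/B)/B$. Since $\lambda<A$, the left side of (A3) is at most

$$
\frac AB\Big(2-\frac AB\Big)+o(1)=1-\Big(1-\frac1{Q(A)}\Big)^2+o(1).
$$

The value of $A$ at escape is uniformly greater than $1$, and this fixes $c_0$. The new state is admissible at $\nu+1$.

**Conclusion.** Steps 1–5 can be iterated $P-1$ times with uniform errors. The total time is $O(P)\le N^2$, so Lemma 2 covers it. Step 1 also applies at the last memory. By (13), the quantities $m_\nu=\max_{\mu>\nu}|z_\mu(t_\nu)|$ satisfy $m_1=0$ and $m_{\nu+1}\le e^{-c}m_\nu+o(1)$. Hence $b(0)=o(1)$ at every transition, and the comparison flow may be replaced by (2). This proves (i).

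For (ii), Proposition 1 gives $A\ge A_c$ and $\Delta\le-c$ along the reduced flow on $[0,t_{\max}]$, where also $a\ge Z_0e^{-t_{\max}}$. Step 2 therefore applies on this entire interval. ∎
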